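# A short proof of the classification of the maximal subgroups of a sandpile monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapman, Garcia, García-Puente, Malandro and Smith proved that the maximal subgroups of the sandpile monoid of a directed graph are the sandpile groups of explicit subgraphs. We give a three-step proof that assumes only the existence and uniqueness of stabilization. The Babai–Toumpakari classification of idempotents, used in earlier treatments, becomes a corollary. The argument also shows that every mutual accessibility class is a translate of a maximal subgroup, and it gives a short proof of the same authors' identity formula for sink-distance-regular graphs.

## 1. Introduction

### Definitions

Fix a finite directed multigraph, with loops allowed, and a sink $s$ reachable from every vertex. Edges leaving $s$ are ignored. Let $V$ be the set of non-sink vertices, and let $\deg v\ge1$ be the out-degree of $v\in V$. A *successor* of $v$ is a vertex of $V$ to which $v$ sends an edge. From now on, paths and cycles are directed and lie in $V$. Every vertex reaches itself, and a loop is a cycle. A *cyclic component* is a strongly connected component that contains a cycle.

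A *configuration* is a vector $x\in\mathbb Z_{\ge0}^V$ of grains of sand. We write $\delta_v$ for a single grain at $v$. If $x(v)\ge\deg v$, then $v$ may *topple*, sending one grain along each outgoing edge. Grains that reach $s$ disappear. Repeated toppling ends in a *stable* configuration $x^\circ$, which does not depend on the order of the topplings [6; 8, §2]. This is the only fact about sandpiles that we assume, and it is needed even to state the theorem.

Put $x\oplus y=(x+y)^\circ$. The stable configurations form a commutative monoid $M$ under $\oplus$, the *sandpile monoid*.

Call $W\subseteq V$ *closed* if it contains all successors of its vertices. The sandpile monoid of the subgraph induced by $W\cup\{s\}$ is then the submonoid
$$M(W)=\{x\in M:\operatorname{supp}x\subseteq W\}.$$
Its *sandpile group* is its minimal ideal, that is, its set of *recurrent* elements:
$$G(W)=\{x\in M(W):\text{ for each }y\in M(W)\text{ there is }z\in M(W)\text{ with }y\oplus z=x\}.$$
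In particular $G(\varnothing)=\{0\}$.

### The theorem

**Theorem 1** (Chapman et al. [5, Theorems 3.5 and 3.7]). *Let $e\in M$ be idempotent, and let $W_e$ be the closed set*
$$W_e=\{v\in V:\text{every cycle reachable from }v\text{ meets }\operatorname{supp}e\}.$$
*Then the maximal subgroup of $M$ containing $e$ is $G(W_e)$.*

This is an equality of subsets of $M$, and it includes the case $e=0$. In [5] the set $W_e$ is written as $\operatorname{cl}(\operatorname{supp}e)\cup A(e)$. We check that the two descriptions agree at the end of Section 2.

### Previous proofs

I know of two proofs.

The original proof [5] rests on the structure theory of Babai and Toumpakari [3], quoted in [5, Theorems 2.9, 2.12, 2.13]. It uses their description of the invertible elements, their theorem that multiples of a configuration become recurrent on the closure of its support, and their bijection between idempotents and filters of cyclic components. It treats $e=0$ separately, and for $e\neq0$ it first decomposes the maximal subgroup [5, Theorem 3.6].

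Hazrat and Nam [7] gave a more algebraic treatment. They match the order-ideals of $M$ with the saturated hereditary vertex sets $H$, using results of Abrams and Hazrat [1]. They identify the identity of $G(H)$ as the sum of all idempotents of $M(H)$ and deduce that $G(H)$ is maximal [7, Theorem 2.10]. Using the Babai–Toumpakari bijection, they then match the sets $H$ with the idempotents [7, Theorem 3.6]. The list of all maximal subgroups is in [7, Theorem 3.9].

### What is new

Both proofs start from a subgraph and then have to determine which idempotent is recurrent on it. We start from $e$ and take the vertices at which a single grain can be completed to $e$. Recurrence of $e$ on this set is then almost a tautology, and the set is easy to identify.

The proof uses two elementary observations, both known. Equivalence (2) below is the computation in [7, Theorem 2.10(4)], whose analogue for graph monoids is in [2]. The fact that a cycle never loses all its sand is used in [3, 5]. Our contribution is to show that these two observations suffice. The proof needs no classification of idempotents, invertible elements or order-ideals. It also needs no idempotent powers, no largest idempotent and no case distinction. It does not even assume that $G(W)$ is a group.

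Section 2 is the complete proof, and the later sections are applications. Section 3 recovers the Babai–Toumpakari bijection and [5, Theorems 3.6 and 5.2]. Section 4 extends Theorem 1 to all mutual accessibility classes, a statement I have not found in the literature. Section 5 reproves the identity formula [5, Theorem 6.7].

## 2. Proof of Theorem 1

For configurations $x,y$, stable or not, write $x\preceq y$ if $x\oplus z=y^\circ$ for some $z\in M$. By uniqueness of stabilization, this *accessibility* relation depends only on $x^\circ$ and $y^\circ$, is transitive, and is compatible with addition. Also $x\preceq x+y$. For $u\in M$ put
$$[u]=\{x\in M: u\preceq x\preceq u\}.$$

As in any commutative monoid, the maximal subgroup containing an idempotent $e$ is $[e]$. Indeed, $[e]$ is closed under $\oplus$ and has identity $e$. If $x\in[e]$ and $x\oplus z=e$, then $z\oplus e\in[e]$ is an inverse of $x$. Finally, any two elements of a subgroup are mutually accessible.

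**Step 1: read a vertex set off $e$.** Put
$$H=\{v\in V:\delta_v\preceq e\}.$$
Since $e\oplus e=e$, we have $x+y\preceq e$ if and only if $x\preceq e$ and $y\preceq e$. Splitting a configuration into single grains gives
$$x\preceq e\iff\operatorname{supp}x\subseteq H.\tag{1}$$
In particular $e\in M(H)$. One toppling turns $(\deg v)\delta_v$ into a configuration whose support is the set of successors of $v$. These two configurations have the same stabilization, so (1) gives
$$v\in H\iff\text{every successor of }v\text{ lies in }H.\tag{2}$$
In particular $H$ is closed.

**Step 2: $[e]=G(H)$.** Let $x\in G(H)$. Then $x\preceq e$ by (1), and $e\preceq x$ because $e\in M(H)$. So $x\in[e]$.

Conversely, let $x\in[e]$ and $y\in M(H)$. Then $y\preceq e\preceq x$, so $y\oplus z=x$ for some $z\in M$. Since $z\preceq x\preceq e$, both $x$ and $z$ lie in $M(H)$ by (1). So $x\in G(H)$.

**Step 3: $H=W_e$.** Let $v\in H$, and let $Z$ be a cycle reachable from $v$. Since $H$ is closed, $Z\subseteq H$. Hence some configuration with a grain on $Z$ stabilizes to $e$. A cycle never loses all its sand, because a vertex on it that topples passes a grain to the next vertex. So $Z$ meets $\operatorname{supp}e$, and $v\in W_e$.

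Let $v\notin H$. By (2), every vertex of $V\setminus H$ has a successor in $V\setminus H$. Following such successors from $v$, we reach a cycle disjoint from $H$, and hence from $\operatorname{supp}e$. So $v\notin W_e$. ∎

**Agreement with the notation of [5].** Let $K=\operatorname{cl}(\operatorname{supp}e)$ be the set of vertices reachable from $\operatorname{supp}e$. In [5], $A(e)$ consists of the vertices outside $K$ that lie on no cycle and all of whose reachable cyclic components meet $\operatorname{supp}e$.

Since $W_e$ is closed and contains $\operatorname{supp}e$, we have $K\subseteq W_e$. So for a cyclic component $C$,
$$C\text{ meets }\operatorname{supp}e\ \Longrightarrow\ C\subseteq K\ \Longrightarrow\ C\subseteq W_e\ \Longrightarrow\ \text{every cycle in }C\text{ meets }\operatorname{supp}e.\tag{3}$$
The last condition implies the first, so all four are equivalent. Thus $v\in W_e$ exactly when every cyclic component reachable from $v$ meets $\operatorname{supp}e$. Moreover, a vertex of $W_e$ that lies on a cycle belongs to $K$. Hence $W_e=K\cup A(e)$.

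## 3. Consequences

Call a set $H\subseteq V$ *saturated* if it satisfies (2) for all $v\in V$. After adding the sink, these are the nonempty saturated hereditary sets of [7]. A *filter* is a set of cyclic components that contains every cyclic component reachable from one of its members.

**Corollary 2** ([3]; [7, Theorem 3.6]). *The map $e\mapsto W_e$ is a bijection from idempotents to saturated sets. Sending $e$ to the set of cyclic components contained in $\operatorname{cl}(\operatorname{supp}e)$ is a bijection from idempotents to filters.*

*Proof.* The set $W_e$ is saturated by Steps 1 and 3. It determines $e$, which is the identity of $G(W_e)$.

Let $H$ be saturated, and put $x=\sum_{v\in H}\delta_v$. Since $M$ is finite, $e=(kx)^\circ$ is idempotent for some $k\ge1$. As $x\preceq e$, Steps 1 and 3 give $H\subseteq W_e$. As $H$ is closed, $\operatorname{supp}e\subseteq H$. Every vertex of $V\setminus H$ reaches a cycle disjoint from $H$, as in Step 3, and so lies outside $W_e$. Hence $H=W_e$.

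The same observation shows that a vertex lies in a saturated set $H$ exactly when all the cycles it reaches do. So $H$ is determined by the filter of cyclic components it contains.

Conversely, given a filter $F$, take the vertices whose reachable cyclic components all belong to $F$. This set is saturated, because a vertex reaches a given cycle exactly when one of its successors does. The cyclic components it contains are precisely those in $F$. The second bijection now follows from (3). ∎

Write $u|_K$ for the configuration equal to $u$ on $K$ and zero elsewhere. If $K$ is closed, $u\in M$ and $x\in M(K)$, then stabilizing $u+x$ affects no vertex of $V\setminus K$. Therefore
$$u\oplus x=u|_{V\setminus K}+(u|_K\oplus x).\tag{4}$$

**Corollary 3** ([5, Theorems 3.6 and 5.2]).

(a) *Let $e$ be idempotent and $K=\operatorname{cl}(\operatorname{supp}e)$. Then*
$$[e]=\{g+j: g\in G(K),\ j\in M,\ \operatorname{supp}j\subseteq A(e)\}.$$

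(b) *If $u,x\in M$ satisfy $u\oplus x=u$ and $x\preceq0$, then $x=0$.*

*Proof.* (a) Apply Theorem 1 to the whole graph and to the subgraph on $K\cup\{s\}$. Since $K\subseteq W_e$, it shows that $e$ is the identity of both $G(W_e)$ and $G(K)$. These groups are ideals of $M(W_e)$ and $M(K)$, so in either monoid $x$ is recurrent exactly when $x\oplus e=x$. By (4), $x\oplus e=x$ is equivalent to $x|_K\oplus e=x|_K$. Since $W_e\setminus K=A(e)$, the claim follows.

(b) Take $K=W_0$. By (1) with $e=0$, the monoid $M(K)$ is the group $[0]$, and it contains $x$. By (4), $u|_K\oplus x=u|_K$. Cancelling in this group gives $x=0$. ∎

## 4. All mutual accessibility classes

Step 1 can be carried out at any $u\in M$, idempotent or not. Put
$$H_u=\{v\in V:u+\delta_v\preceq u\}.$$
If $u+x\preceq u$ and $u+y\preceq u$, then $u+x+y\preceq u+y\preceq u$. Conversely, $u+x+y\preceq u$ implies both $u+x\preceq u$ and $u+y\preceq u$. Hence
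$$u+x\preceq u\iff\operatorname{supp}x\subseteq H_u.\tag{5}$$
Toppling $(\deg v)\delta_v$ shows, as before, that $H_u$ is saturated.

**Theorem 4.** *For every $u\in M$, the group $G(H_u)$ is a maximal subgroup of $M$, and*
$$[u]=u|_{V\setminus H_u}+G(H_u).$$
*Moreover, $H_u$ is the largest closed set $K$ such that $u|_K\in G(K)$.*

*Proof.* Write $H=H_u$. Since $H$ is saturated, $G(H)$ is a maximal subgroup by Corollary 2 and Theorem 1.

Let $y\in M(H)$. By (5) there is $z\in M$ with $u\oplus y\oplus z=u$, and by (5) again $z\in M(H)$. Now (4) gives $y\oplus(z\oplus u|_H)=u|_H$. Thus $u|_H\in G(H)$, and consequently $u|_H\oplus M(H)=G(H)$. By (5) and (4),
$$[u]=u\oplus M(H)=u|_{V\setminus H}+G(H).$$

Finally, let $K$ be closed with $u|_K\in G(K)$, and let $v\in K$. There is $z\in M(K)$ with $u|_K\oplus\delta_v\oplus z=u|_K$. By (4), $u\oplus\delta_v\oplus z=u$, so $v\in H$. ∎

For example, let $v$ have two loops and one edge to $w$, and let $w$ have two edges to the sink. For $u=\delta_v$ we get $H_u=\{w\}$. The class $[u]=\{\delta_v,\delta_v+\delta_w\}$ contains no idempotent, but it is a translate of the maximal subgroup $\{0,\delta_w\}$.

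## 5. The identity of a sink-distance-regular graph

Let $\Gamma_i$ be the set of vertices whose distance to the sink is $i$, so that $\Gamma_0=\{s\}$ and $V=\Gamma_1\cup\dots\cup\Gamma_d$. The graph is *sink-distance-regular* [5, Definition 6.4] if there are integers $a_i,b_i,c_i$ such that, for $1\le i\le d$ and every $v\in\Gamma_i$:

- $v$ sends $c_i$, $a_i$, $b_i$ edges to $\Gamma_{i-1}$, $\Gamma_i$, $\Gamma_{i+1}$ respectively, and no other edges;
- $v$ receives the same numbers of edges from these layers, except that it receives none from the sink.

Here $c_i\ge1$, $a_i\ge0$, $b_d=0$, and $b_i\ge1$ for $i<d$. Put $D_i=a_i+b_i+c_i$ and $\gamma_i=\sum_{v\in\Gamma_i}\delta_v$. Define
$$n_{d+1}=0,\qquad n_i=\left\lfloor\frac{D_i-1+n_{i+1}b_i}{c_i}\right\rfloor,\qquad h_i=n_ic_i-n_{i+1}b_i.$$

**Theorem 5** ([5, Theorem 6.7]; due to Biggs [4] for distance-regular graphs). *The identity of $G(V)$ is $u=\sum_{i=1}^d h_i\gamma_i$.*

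The proof in [5] stabilizes $u+u$ by an explicit nested schedule of topplings and then applies the classification of idempotents. We instead topple each vertex once, as in Dhar's burning test [6], and then cancel in the group.

*Proof.* The definition of $n_i$ gives $0\le D_i-c_i\le h_i<D_i$, so $u\in M$.

Add $c_1\gamma_1$ to $u$ and topple every vertex once, taking the layers in the order $\Gamma_1,\dots,\Gamma_d$. This is legal, since a vertex of $\Gamma_i$ gains at least $c_i$ grains before its turn. In total it gains $D_i$ grains and loses $D_i$, so $u\oplus c_1\gamma_1=u$.

By (5), the closed set $H_u$ contains $\Gamma_1$. Every vertex of a later layer receives an edge from the preceding layer, so $H_u=V$. Hence $x\preceq u+x\preceq u$ for all $x$, and $u\in G(V)$.

Let $e$ be the identity of $G(V)$. The map $x\mapsto x\oplus e$ from configurations to $G(V)$ is additive, is unchanged by toppling, and fixes $u$. Write $G(V)$ additively and let $g_i$ be the image of $\gamma_i$. Toppling each vertex of $\Gamma_i$ once in the configuration $D_i\gamma_i$ gives
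$$D_ig_i=b_{i-1}g_{i-1}+a_ig_i+c_{i+1}g_{i+1}\qquad(1\le i\le d),$$
where $b_0g_0$ and $c_{d+1}g_{d+1}$ are read as zero.

Put $t_i=c_ig_i-b_{i-1}g_{i-1}$ for $1\le i\le d+1$. The relation says that $t_i=t_{i+1}$. Since $b_d=0$, we have $t_{d+1}=0$, so every $t_i$ vanishes. Therefore, in $G(V)$,
$$u=\sum_{i=1}^d(n_ic_i-n_{i+1}b_i)g_i=\sum_{i=1}^d n_it_i$$
is the identity. ∎

## References

Theorem numbers in [5] and [7] refer to the arXiv versions. The results of [3] and [4] are cited as reported in [5].

1. G. Abrams and R. Hazrat, *Connections between Abelian sandpile models and the K-theory of weighted Leavitt path algebras*, arXiv:2112.09218.
2. P. Ara, M. A. Moreno and E. Pardo, *Nonstable K-theory for graph algebras*, Algebr. Represent. Theory 10 (2007), 157–178.
3. L. Babai and E. Toumpakari, *A structure theory of the sandpile monoid for directed graphs*.
4. N. L. Biggs, *Chip-firing on distance-regular graphs*, CDAM Research Report LSE-CDAM-96-11, 1996.
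5. S. Chapman, R. Garcia, L. D. García-Puente, M. E. Malandro and K. W. Smith, *Algebraic and combinatorial aspects of sandpile monoids on directed graphs*, J. Combin. Theory Ser. A 120 (2013), 245–265; arXiv:1105.2357.
6. D. Dhar, *Self-organized critical state of sandpile automaton models*, Phys. Rev. Lett. 64 (1990), 1613–1616.
7. R. Hazrat and T. G. Nam, *On structural connections between sandpile monoids and weighted Leavitt path algebras*, arXiv:2412.05814.
8. A. E. Holroyd, L. Levine, K. Mészáros, Y. Peres, J. Propp and D. B. Wilson, *Chip-firing and rotor-routing on directed graphs*, arXiv:0801.3306.
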